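# Adaptive control of singularly perturbed chaotic systems with the optimal order of censuses and pulses

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, the number of visits needed to hold a singularly perturbed system at an unstable equilibrium is determined up to constant factors. A visit is one census followed by at most one control pulse. With errors of size $\sigma$, the least worst-case number of visits up to time $t$ is of order

$$\ln t+\frac{t}{\ln(1/\sigma)} .$$

An adaptive controller of OGY (Ott, Grebogi and Yorke) type attains this order uniformly in the perturbation parameter $\varepsilon$. It counts and pulses only slow states, and it does not know the equations, $\varepsilon$ or the equilibrium. Without errors, it gives exponential convergence with $O(\ln t)$ visits, keeps the positive Lyapunov exponent, and estimates it online. No controller can do with a smaller order, even for analytic systems with known $\varepsilon$, equilibrium and eigenvalues. For a Rosenzweig–MacArthur food chain, it is enough to count and pulse the top predator.

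## 1. Introduction

Singularly perturbed models have fast and slow states [3]. When such a model is chaotic, the OGY method [2] can hold it near an unstable state with small pulses. In ecological systems each census and each pulse is costly, so their number matters.

Mombeini, Khaki Sedigh and Nekoui [1] estimate $\varepsilon$ from known equations and measured derivatives, and pulse the slow states once every $[1/\varepsilon]$ steps. They argue, with support from simulation, that this census period is sufficient and that the largest Lyapunov exponent stays positive. As the period is fixed, the number of visits grows linearly with time.

Rigorous sampled and event-triggered designs for singularly perturbed systems are given in [4–6]. Self-triggered control, which schedules each sample from the previous ones, is treated for known nonlinear models in [7]. The closest works on unknown systems are [8], where model learning lengthens the intervals between pulses, and the data-driven triggering schemes [9,10]. In [11], unknown parameters are identified in finite time under continuous observation. Limits on a fixed sampling period under nonparametric uncertainty are surveyed in [12]. To my knowledge, none of these gives a sublinear number of samples for an unknown nonlinear system at an exponentially unstable equilibrium, or a matching lower bound.

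In this paper the linear count is replaced by the optimal one. The controller identifies the system again at each smaller distance from the equilibrium, and each identification permits a geometrically longer wait.

Several tools are borrowed. They are Prony's linear prediction, spaced test pulses (see [19]), differences of measurements [13], and idle periods in chaos control [14]. The logarithmic lower bound adapts the polynomial adversary of root-finding complexity [15]. The term $t/\ln(1/\sigma)$ comes from the usual data-rate counting argument [16].

Section 2 states the problem and section 3 gives the estimator. Section 4 gives the controller and proves that its order is optimal. Section 5 treats the food chain.

## 2. Problem Formulations

The plants considered are

$$\varepsilon\dot x=f(x,y)+d_1,\qquad \dot y=g(x,y)+d_2, \tag{1}$$

where $x\in\mathbb R^m$, $y\in\mathbb R^{n-m}$, $1\le m<n$, and $f,g$ are $C^2$. Let $z=(x,y)$ and let $z_{eq}$ be a zero of $(f,g)$. Put

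$$\zeta=z-z_{eq},\qquad F=(f/\varepsilon,g),\qquad J=DF(z_{eq}),\qquad A=e^J .$$

A *visit* at time $t$ consists of a census $Y$ and then a pulse $v\in\mathbb R^p$, which may be zero:

$$Y=Hz(t^-)+d_3,\qquad z(t^+)=z(t^-)+Sv+d_4 . \tag{2}$$

The fast columns of $H$ and the fast rows of $S$ vanish. The errors $d_i$ are arbitrary, subject to $|d_i|\le\sigma$.

A *controller* is a deterministic rule that chooses each pulse and the next visit time from the censuses so far. It sees nothing between visits. The number of visits in $[0,t]$ is $N(t)$. As in the OGY method, control is local, and time $0$ is a moment at which the state is near $z_{eq}$.

Call $A$ *regular* if $1$ is not an eigenvalue and, for eigenvalues of modulus at least $1$, every left eigenvector $l$ has $lS\ne0$ and every right eigenvector $w$ has $Hw\neq0$. The last two conditions are stabilizability and detectability.

A family of plants is *admissible* if the following hold.

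- **(H1)** The closure of its set of matrices $A$ is compact and consists of regular matrices.
- **(H2)** Uniformly over the family, for small $|\zeta(0)|+\sigma$ and without pulses,
$$\sup_{[0,1]}|\zeta|\le C(|\zeta(0)|+\sigma),\qquad |\zeta(1)-A\zeta(0)|\le C(|\zeta(0)|^2+\sigma).$$

Section 4.1 shows that these conditions hold uniformly as $\varepsilon\to0$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the family.

The proposed controller visits at integer times. Put $\zeta_k=\zeta(k^-)$, $B=AS$ and $G=H(A-I)$. Then

$$\zeta_{k+1}=A\zeta_k+Bv_k+O\big((|\zeta_k|+|v_k|)^2+\sigma\big). \tag{3}$$

**Lemma 1.** *There are $K\ge2$ and $\theta\in(0,1)$ such that, throughout an admissible family, $\|A\|,\|B\|\le K$ and the following hold for every $\zeta$.*

*(a) There are $u_0,\dots,u_{n-1}$ with $|u_l|\le K|\zeta|$ such that, for all $k\ge0$,*
$$\Big|A^k\Big(A^n\zeta+\sum_{l<n}A^{n-1-l}Bu_l\Big)\Big|\le K\theta^k|\zeta| .$$

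*(b) For all $k\ge0$, $\ |A^k\zeta|\le K\theta^k|\zeta|+K\max_{0\le j<n}|GA^{k+j}\zeta|$.*

*Proof.* Fix a regular $A_*$. Choose $\theta<1$ larger than the moduli of its eigenvalues in the open unit disc. For $A$ near $A_*$, let $\Pi$ be the spectral projection for the eigenvalues outside the circle of radius $\theta$. It is continuous in $A$, and Cauchy's formula gives $\|A^k(I-\Pi)\|\le C\theta^k$.

At $A_*$, the Hautus test shows that $(u_l)\mapsto\Pi\sum_lA^{n-1-l}Bu_l$ maps onto the range of $\Pi$. It also shows that $\zeta\mapsto(GA^j\zeta)_{j<n}$ is injective on that range, because $Gw=(\mu-1)Hw$ when $Aw=\mu w$. Both properties persist near $A_*$ with uniform bounds. In particular, regularity is an open condition.

For (a), choose the $u_l$ so that $\Pi$ annihilates the inner bracket. For (b), use
$$|A^k\Pi\zeta|\le C\max_j|GA^{k+j}\Pi\zeta|\le C\max_j|GA^{k+j}\zeta|+C\theta^k|\zeta| .$$
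A finite cover of the compact set in (H1) gives common constants. ∎

## 3. Adaptive Estimation of the Pulse Responses

The controller does not estimate $\varepsilon$. It estimates the responses of the census to the present state and to pulses. Put $K_1=(1+K)^n$ and $M=1+nK_1$, so that $M\ge K^2$.

Let $w_k=GA^k\zeta$, and suppose that values $\tilde w_k$ with $|\tilde w_k-w_k|\le\delta$ are given for $0\le k<2n$. Choose $a\in[-K_1,K_1]^n$ to minimize

$$\max_{0\le k<n}\Big|\tilde w_{k+n}-\sum_{i<n}a_i\tilde w_{k+i}\Big| . \tag{4}$$

Define $\hat w_k=\tilde w_k$ for $k<n$, and continue by $\hat w_{k+n}=\sum_{i<n}a_i\hat w_{k+i}$.

**Lemma 2.** *For all $k\ge0$, $\ |\hat w_k-w_k|\le2\delta M^{k+1}$.*

*Proof.* By the Cayley–Hamilton theorem, $w$ satisfies a recurrence of order $n$ with coefficients in $[-K_1,K_1]$. The minimum of (4) is therefore at most $M\delta$. Hence $q_k=w_{k+n}-\sum_i a_iw_{k+i}$ satisfies $|q_k|\le2M\delta$ for $k<n$.

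The sequence $q$ is a combination of shifts of $w$, so it satisfies the same recurrence as $w$. Thus $|q_k|\le2\delta M^{k+1}$ for all $k$. The error $e=w-\hat w$ satisfies $e_{k+n}=\sum_i a_ie_{k+i}+q_k$. By induction,
$$|e_{k+n}|\le(M-1)\,2\delta M^{k+n}+2\delta M^{k+1}\le2\delta M^{k+n+1}.\qquad∎$$

The lemma does not require the fitted recurrence to be close to the true one. This matters because the fast modes become invisible as $\varepsilon\to0$.

Control proceeds in rounds. A *round of scale $r$* starts, at step $0$ of its own clock, with $|\zeta_0|\le r$ and $\sigma\le r^2$. Put

$$\ell=2n+1,\quad L=(p+1)\ell,\quad K_2=(1+pK)K^{L+1},\quad W=\Big\lfloor\frac{\ln(1/r)}{2\ln M}\Big\rfloor . \tag{5}$$

The round has $L$ probing visits, then $n$ correcting visits, then $W$ steps with no visit. Every entry of every pulse will be at most $K_2r$ in size.

Let $\bar\zeta_k$ solve (3) without its remainder, with the same initial state and pulses. Then $|\bar\zeta_k|\le CK^kr$. As long as $|\zeta_j-\bar\zeta_j|\le r$ for $j<k$, the remainder at step $j$ is at most $CK^{2j}r^2$, so $|\zeta_k-\bar\zeta_k|\le CK^{2k}r^2$. Since $K^{2W}\le M^W\le r^{-1/2}$, this induction reaches the end of the round when $r$ is small. Throughout the round, therefore,

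$$|\zeta_k-\bar\zeta_k|\le CM^kr^2,\qquad |\zeta(t)|\le Cr^{3/4}. \tag{6}$$

For probing, take a census at each step $0,\dots,L-1$. Apply the pulse $r\mathbf e_i$ at step $i\ell-1$ for $i=1,\dots,p$, where $\mathbf e_i$ is the $i$th unit vector. Define the responses

$$w^0_k=GA^k\zeta_0,\qquad w^i_k=rGA^kB\mathbf e_i\quad(1\le i\le p).$$

For $0\le i\le p$ and $0\le j<2n$, there is no pulse at step $i\ell+j$. So (6) gives

$$Y_{i\ell+j+1}-Y_{i\ell+j}=G\bar\zeta_{i\ell+j}+O(r^2)=\sum_{h\le i}w^h_{(i-h)\ell+j}+O(r^2).$$

The unknown equilibrium has cancelled. For $i=0,\dots,p$ in turn, put

$$\tilde w^i_j=Y_{i\ell+j+1}-Y_{i\ell+j}-\sum_{h<i}\hat w^h_{(i-h)\ell+j}, \tag{7}$$

and extend this sequence by (4). Only boundedly many indices occur in (7). Induction on $i$ and Lemma 2 therefore give

$$|\hat w^i_k-w^i_k|\le Cr^2M^k\qquad(k\ge0,\ 0\le i\le p). \tag{8}$$

## 4. OGY Control Based On Growing Census Intervals

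In this part the estimates are turned into a controller, and its number of visits is shown to have the least possible order.

### 4.1 The Fast Direction and Uniformity in $\varepsilon$

Take a nominal pair $(f,g)$ for which $f_x$ is Hurwitz at the equilibrium. Put $R=-f_x^{-1}f_y$ and $J_{red}=g_y+g_xR$. Suppose that $e^{J_{red}}$ is regular with respect to the slow blocks of $S$ and $H$. If all slow states are counted and pulsed, this only asks that $1$ not be an eigenvalue.

The equilibrium is then nondegenerate, so it persists under small perturbations. Neighbourhoods of $(f,g)$ are taken in the $C^2$ norm on a fixed closed ball about the equilibrium, inside the domain of $(f,g)$.

Consider the linearized equations with forcing terms $b_1,b_2$ in place of $d_1,d_2$. Since $\|e^{f_xt/\varepsilon}\|\le Ce^{-ct/\varepsilon}$,
$$\sup_{[0,t]}|x|\le C\big(|x(0)|+\sup_{[0,t]}|y|+\sup|b_1|\big).$$
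Inserting this in the slow equation and using Gronwall's inequality gives
$$\sup_{[0,1]}|\zeta|\le C\big(|\zeta(0)|+\sup|b_1|+\sup|b_2|\big),$$
uniformly in $\varepsilon$ and for plants near the nominal one.

For (1), the forcing is $O(|\zeta|^2+\sigma)$. A continuity argument gives the first bound in (H2). The same linear estimate, applied to $\zeta(t)-e^{Jt}\zeta(0)$, gives the second.

In the unforced linear system, $\eta=x-Ry$ satisfies $\varepsilon\dot\eta=f_x\eta-\varepsilon R\dot y$. Hence $|\eta(t)|\le C(e^{-ct/\varepsilon}+\varepsilon)|\zeta(0)|$ on $[0,1]$. Since $\dot y=J_{red}y+g_x\eta$,

$$A=A_0+O(\varepsilon),\qquad A_0=\begin{pmatrix}0&Re^{J_{red}}\\0&e^{J_{red}}\end{pmatrix}.$$

For nonzero eigenvalues, the right and left eigenvectors of $A_0$ are $(Rw,w)$ and $(0,l)$, where $w$ and $l$ are those of $e^{J_{red}}$. So $A_0$ is regular. Also, $A$ depends continuously on the Jacobian blocks and on $\varepsilon\ge0$. Since regularity is open, the following is proved.

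**Lemma 3.** *Under these assumptions, the plants in a small $C^2$ neighbourhood of $(f,g)$, with $0<\varepsilon\le\varepsilon_0$, form an admissible family for some $\varepsilon_0>0$. Any $\varepsilon_0$ may be used for which the nominal $A$ is regular on all of $(0,\varepsilon_0]$.*

### 4.2 Correcting Pulses

Let $u_0,\dots,u_{n-1}$ be the pulses at steps $L,\dots,L+n-1$. The subsequent increments of the linearized census are

$$P_k(u)=GA^k\bar\zeta_{L+n}=\sum_{i=0}^pw^i_{k+L+n-i\ell}+\sum_{l<n}\sum_{i=1}^p\frac{u_{l,i}}r\,w^i_{k+n-1-l}.$$

Let $\hat P_k(u)$ be the same sum with $\hat w$ in place of $w$. The controller chooses $u$ by the convex program

$$\min_{|u_{l,i}|\le K_2r}\ \max_{W\le k<W+n}|\hat P_k(u)| . \tag{9}$$

By (8), $\hat P_k$ and $P_k$ differ by at most $CM^Wr^2$ over these ranges of $u$ and $k$. Since $K|\bar\zeta_L|\le K_2r$, the pulses of Lemma 1(a) are feasible in (9), and they give $|P_k|\le C\theta^Wr$. The minimizer therefore satisfies
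$$\max_{W\le k<W+n}|P_k(u)|\le C(\theta^Wr+M^Wr^2).$$
Now apply Lemma 1(b) to $\bar\zeta_{L+n}$, whose norm is at most $Cr$, and use (6). This gives
$$|\zeta_{L+n+W}|\le C(\theta^Wr+M^Wr^2).$$

Put
$$\gamma=\min\Big\{\frac14,\ \frac{\ln(1/\theta)}{4\ln M}\Big\}.$$
By (5), $\theta^W\le Cr^{2\gamma}$ and $M^Wr\le r^{2\gamma}$. So there is $\bar r\in(0,1/e)$ such that every round of scale $r\le\bar r$ ends with

$$|\zeta_{L+n+W}|\le r^{1+\gamma}. \tag{10}$$

### 4.3 New Control Based On Growing Intervals

Take $r_0\le\bar r$ and $\sigma\le r_0^2$. Run successive rounds with the scales

$$r_{j+1}=\max\{r_j^{1+\gamma},\sqrt\sigma\}. \tag{11}$$

By (10), each round supplies the starting condition of the next. Round $j$ has $L+n$ visits, and its duration lies between $c\ln(1/r_j)$ and $C\ln(1/r_j)$.

While $r_j>\sqrt\sigma$, one has $\ln(1/r_j)=(1+\gamma)^j\ln(1/r_0)$. The durations grow geometrically, so at most $C\ln(2+t)$ such rounds begin by time $t$. Summing the durations also gives $t\le C\ln(1/r_j)$ during such a round, that is, $r_j\le e^{-ct}$.

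Once $r_j=\sqrt\sigma$, each round lasts at least $c\ln(1/\sigma)$. Together with (6), these facts prove the first result.

**Result 1:** *For an admissible family, let $|\zeta(0)|\le r_0\le\bar r$ and $0\le\sigma\le r_0^2$. The controller above, which uses only $n,p,K,\theta,r_0$ and $\sigma$, guarantees for all $t\ge0$*

$$|\zeta(t)|\le C\min\{r_0^{3/4},\ e^{-ct}+\sigma^{3/8}\},\qquad N(t)\le C\Big(\ln(2+t)+\frac t{\ln(1/\sigma)}\Big).$$

*The last term is zero if $\sigma=0$. The pulses of round $j$ are $O(r_j)$. For the families of Lemma 3, the controller and the constants are independent of $\varepsilon$.*

Now let $\sigma=0$, and let $\lambda_{max}$ be the largest real part of an eigenvalue of $J$. A given pulse is a translation. The open-loop variational equation along the controlled trajectory is therefore $\dot\xi=DF(z(t))\xi$, with no jumps, and its coefficient tends to $J$. By Perron's theorem [17, Ch. X], the Lyapunov exponents of such an equation are the real parts of the eigenvalues of the limit matrix.

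To estimate $\lambda_{max}$, put $h_k=\max\{|GA^{k+j}B\mathbf e_i|:1\le i\le p,\ 0\le j<2n\}$. Clearly $h_k\le C\|A^k\|$. Conversely, Lemma 1(a) gives
$$A^{k+n}\zeta=-\sum_{l<n}A^{k+n-1-l}Bu_l+O(\theta^k|\zeta|).$$
Applying Lemma 1(b) to each $B\mathbf e_i$ yields $\|A^{k+n}\|\le C(1+h_k)$. By the spectral radius formula, $k^{-1}\ln(1+h_k)\to\max\{0,\lambda_{max}\}$.

In round $j$ the controller can compute

$$\hat\lambda_j=\frac1W\ln\Big(1+\max_{1\le i\le p,\ W\le k<W+2n}\frac{|\hat w^i_k|}{r_j}\Big). \tag{12}$$

By (8), the maximum in (12) differs from $h_W$ by at most $Cr_j^{1/2}$. Also $W\to\infty$ as $j\to\infty$. This proves the second result.

**Result 2:** *For $\sigma=0$, the largest open-loop Lyapunov exponent along the controlled trajectory is $\lambda_{max}$. The estimates (12) need no extra census and converge to $\max\{0,\lambda_{max}\}$.*

A positive exponent is the criterion used in [1] for keeping the chaotic property, and it is kept here in that sense. A trajectory that converges to an equilibrium is not itself chaotic.

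### 4.4 Necessary Number of Visits

Fix one plant, including its $\varepsilon>0$. Suppose that its equilibrium is hyperbolic with an unstable eigenvalue, and put $z_{eq}=0$. In this subsection the controller may read the whole state, pulse every slow state, and visit at arbitrary real times. Constants may depend on the fixed plant, but not on the controller.

**Local geometry.** Write $z=z_u+z_s$ for the unstable and stable components. Choose an inner product that makes them orthogonal and satisfies, for some $\lambda>0$,
$$\langle Jz_u,z_u\rangle\ge2\lambda|z_u|^2,\qquad \langle Jz_s,z_s\rangle\le-2\lambda|z_s|^2 .$$
Scale it so that the ball on which plants are compared lies in $|z|\le1/2$.

The local stable manifold is a $C^1$ graph $z_u=\varphi(z_s)$ with $\varphi(0)=0$ and $D\varphi(0)=0$ [17, Ch. IX]. Put $h(z)=|z_u-\varphi(z_s)|$.

The time derivative of $z_u-\varphi(z_s)$ is $F_u-D\varphi\,F_s$. It vanishes on the graph, and near $0$ its derivative in $z_u$ is close to the unstable block of $J$. Hence there is $\Delta\le1/8$ such that, on $|z|\le4\Delta$,

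$$h\text{ is 2-Lipschitz},\qquad \dot h\ge\lambda h\ \text{ along }\dot z=F(z),\qquad \|DF-J\|\le\lambda . \tag{13}$$

Say that a controller *confines* a plant if $|z(t)|\le\Delta$ for all $t\ge0$, both before and after pulses. Let $X$ be the multiple of the first fast coordinate that has norm one as a linear functional. Pulses do not change $X$.

**The perturbed plants.** Let $\Theta=\mathrm{id}+Q$, where $Q$ is real on real points and holomorphic on the complex unit ball, with $Q(0)=0$ and $\sup|Q|\le\varrho$. For small $\varrho$, Cauchy's estimate gives $\|DQ\|\le1/2$ on $|z|\le1/2$. There $\Theta$ is injective and 2-Lipschitz.

Let $\mathcal Q_\varrho$ be the family of plants

$$F_\Theta=(D\Theta)^{-1}\,F\circ\Theta .$$

Write each in the form (1) with the same $\varepsilon$. They share the equilibrium and eigenvalues of $F$, and are analytic if $F$ is. They tend to $F$ in $C^2$ as $\varrho\to0$. Between visits, $\Theta(z(t))$ solves the original equation.

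Take $\sigma=0$ and an initial state $c_0$ with $X(c_0)\ne0$ and $h(c_0)\neq0$. Suppose that a controller confines every plant of $\mathcal Q_\varrho$ from $c_0$. Define

$$s_0=\min\{|X(c_0)|,h(c_0)\},\qquad s_j=\kappa^j\,s_{j-1}\prod_{i<j}s_i,\qquad \kappa=\varrho/1024 . \tag{14}$$

Then $s_0\le\Delta$ and $s_j\le s_{j-1}/8$.

Let $t_k$ be the time of visit $k$, with $t_0=0$. Let $c_{2k-1}$ and $c_{2k}$ denote the states just before and after its pulse. Starting from $\Theta_0=\mathrm{id}$, maps $\Theta_j$ and points $c_j$ are constructed so that:

1. $\Theta_j-\Theta_{j-1}$ is a polynomial map, bounded by $2^{-j}\varrho$ on the complex unit ball, that vanishes at $0,c_0,\dots,c_{j-1}$.
2. The controlled run of $F_{\Theta_j}$ has $c_0,\dots,c_j$ as its first such states.
3. $|X(c_j)|\ge s_j$ and $h(\Theta_j(c_j))\ge s_j$.

Two observations are used.

First, changing $\Theta$ without changing its values at the earlier points $c_i$ does not change the earlier censuses. Indeed, between two visits $\Theta(z(t))$ solves the same equation from the same initial point, and $\Theta$ is injective. By induction, the censuses, pulses and visit times all agree.

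Second, suppose that a point $c$ satisfies

$$|c|\ge s_{j-1}/8,\qquad |c-c_i|\ge s_i/8\quad(i<j). \tag{15}$$

Take the following product over the list $a=0,c_0,\dots,c_{j-1}$:
$$\chi(z)=\prod_a\frac{\langle z-a,\,c-a\rangle}{|c-a|^2}.$$
It vanishes on the list and equals $1$ at $c$. For any vector $b$ with $|b|\le2s_j$, (14) and (15) give $|b\chi|\le32(16\kappa)^j\le2^{-j}\varrho$ on the complex unit ball. Thus $\Theta_j=\Theta_{j-1}+b\chi$ satisfies property 1.

**Before a pulse, $j=2k-1$.** Run $F_{\Theta_{j-1}}$ from $c_{j-1}$. By (13), $h(\Theta_{j-1}(z(t)))\ge s_{j-1}e^{\lambda(t-t_{k-1})}$. Confinement keeps this quantity below $1$. So the next visit must occur, and

$$t_k-t_{k-1}\le\lambda^{-1}\ln(1/s_{2k-2}). \tag{16}$$

Let $\tilde c$ be the state on arrival. Then $h(\Theta_{j-1}(\tilde c))\ge s_{j-1}$. Since $h\circ\Theta_{j-1}$ is 4-Lipschitz and vanishes at $0$, it follows that $|\tilde c|\ge s_{j-1}/4$.

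If $|X(\tilde c)|\ge s_j$, put $c_j=\tilde c$ and $\Theta_j=\Theta_{j-1}$.

Otherwise, move $\tilde c$ by a distance $s_j$ to a point $c_j$ with $s_j\le|X(c_j)|\le2s_j$. Then $|c_j|\ge s_{j-1}/8$, and comparing values of $X$ gives $|c_j-c_i|\ge s_i-2s_j\ge s_i/2$. So (15) holds at $c_j$. Take $b=\Theta_{j-1}(\tilde c)-\Theta_{j-1}(c_j)$, which has norm at most $2s_j$.

Now $\Theta_j(c_j)=\Theta_{j-1}(\tilde c)$. By the first observation, the new plant has the same earlier record and arrives at $c_j$ at time $t_k$. Properties 2 and 3 follow.

**After a pulse, $j=2k$.** The record determines the pulse, and hence $c_j$. Since $X$ is unchanged, $|c_j|\ge|X(c_j)|\ge s_{j-1}$.

If $h(\Theta_{j-1}(c_j))\ge s_j$, keep $\Theta_{j-1}$.

Otherwise, comparing values of $h\circ\Theta_{j-1}$ gives $|c_j-c_i|\ge(s_i-s_j)/4\ge s_i/8$. So (15) holds at $c_j$. Let $b_0$ be an unstable vector of norm $s_j$. For every $z$,
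$$h(z+b_0)+h(z-b_0)\ge2s_j .$$
One of the choices $b=\pm b_0$ therefore gives property 3. The first observation gives property 2.

**The limit plant.** The maps $\Theta_j$ converge uniformly on the complex unit ball and define a plant in $\mathcal Q_\varrho$. The limit map agrees with $\Theta_j$ at $c_0,\dots,c_j$, so this plant is visited at all the times $t_k$.

By (14), $\tau_j=\ln(1/s_j)$ satisfies
$$\tau_j=3\tau_{j-1}-\tau_{j-2}+\ln(1/\kappa)\qquad(j\ge2).$$
Hence $\tau_j=O\big(((3+\sqrt5)/2)^j\big)$. Since $((3+\sqrt5)/2)^2<7$, summing (16) gives $t_k\le C7^k$.

**Census errors.** Now use only the original plant. Let the initial state range over a segment of length $r_0$ through $0$ in the unstable subspace, and suppose that the controller confines all these runs.

Let the census errors round each state to a fixed $\sigma$-net of the ball $|z|\le\Delta$. For small $\sigma$, the net can be chosen with at most $\sigma^{-2n}-1$ points. If every run has at most $N$ visits in $[0,t]$, there are at most $\sigma^{-2nN}$ records.

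Two runs with the same record receive the same pulses at the same times. Their difference $\omega$ is continuous and satisfies $\dot\omega=(J+E(t))\omega$, with $\|E\|\le\lambda$. For $V=|\omega_u|^2-|\omega_s|^2$,
$$\dot V\ge4\lambda|\omega|^2-2\lambda|\omega|^2\ge2\lambda V .$$
Since $\omega_s(0)=0$, this gives $|\omega(0)|\le e^{-\lambda t}|\omega(t)|\le e^{-\lambda t}$. The records must cover the segment, so $r_0\le\sigma^{-2nN}e^{-\lambda t}$. Both parts of the next result are now proved.

**Result 3:** *Let the equilibrium be hyperbolic with an unstable eigenvalue.*

*(a) Let $\sigma=0$, and let $\varrho>0$ be arbitrarily small. If a controller confines all of $\mathcal Q_\varrho$ from $c_0$, then one plant of $\mathcal Q_\varrho$ has*
$$N(t)\ge\log_7t-C\qquad\text{for all }t\ge1 .$$
*Here $C$ depends only on $F$, $\varrho$ and $c_0$.*

*(b) Let $\sigma>0$ be small. If a controller confines the original plant from all $|z(0)|\le r_0$, under all census errors of size $\sigma$, then for each $t$ some run has*
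$$N(t)\ge\frac{\lambda t-\ln(1/r_0)}{2n\ln(1/\sigma)} .$$

In (a), the controller may know $\varepsilon$, the equilibrium, the eigenvalues and the initial state. For the reduced model $\varepsilon=0$, this knowledge would allow a single pulse that resets $y$ to $y_{eq}$. Every $\varepsilon>0$ thus forces a logarithmic cost that the reduced model does not show.

For the final statement, take a family from Lemma 3 whose nominal equilibrium is hyperbolic and unstable for some $\varepsilon\le\varepsilon_0$. Consider the controllers that keep $\zeta(t)$ in a neighbourhood $U$ of $0$ for all time, for every plant of the family, every $|\zeta(0)|\le r_0$ and all errors of size $\sigma$. Let $N^*(t,\sigma)$ be the least worst-case value of $N(t)$ among them.

The family contains $\mathcal Q_\varrho$ for small $\varrho$. Result 1 gives an upper bound on $N^*$, and the average of the two bounds in Result 3 gives a lower bound.

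**Result 4:** *For every sufficiently small $U$, and then every sufficiently small $r_0$, there are positive constants $c,C,\bar t,\bar\sigma$ such that*

$$c\Big(\ln t+\frac t{\ln(1/\sigma)}\Big)\le N^*(t,\sigma)\le C\Big(\ln t+\frac t{\ln(1/\sigma)}\Big)$$

*for all $t\ge\bar t$ and $0\le\sigma\le\bar\sigma$.*

### 4.5 Algorithm

The controller of Results 1 and 2 is as follows.

**Step 0:** Start when the state is within $r_0$ of the equilibrium. Put $r=r_0$.

**Step 1:** Take $L$ censuses at unit intervals. Apply $r\mathbf e_i$ at step $i\ell-1$, for $i=1,\dots,p$.

**Step 2:** Estimate the responses by (7) and (4), and the Lyapunov exponent by (12).

**Step 3:** Solve (9) and apply the $n$ correcting pulses.

**Step 4:** Make no visit for $W$ steps, with $W$ given by (5).

**Step 5:** Update $r$ by (11) and return to Step 1.

## 5. Results for the Food Chain Model

In this section the hypotheses are checked for the Rosenzweig–MacArthur model, which is chaotic in some parameter ranges [18]. With prey $x$, predator $y_1$ and top predator $y_2$, it reads

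$$\varepsilon\dot x=x\Big(1-x-\frac{y_1}{\beta_1+x}\Big),$$
$$\dot y_1=y_1\Big(\frac x{\beta_1+x}-\delta_1-\frac{y_2}{\beta_2+y_1}\Big),\qquad \dot y_2=\xi y_2\Big(\frac{y_1}{\beta_2+y_1}-\delta_2\Big).$$

The parameters are those of [1]: $\beta_1=0.3$, $\beta_2=0.1$, $\delta_1=0.1$, $\delta_2=0.62$, $\xi=0.3$. In the first term of the predator equation, [1] prints $\beta_2$; the standard $\beta_1$ is used here.

The positive equilibrium is

$$y_1=\frac{\beta_2\delta_2}{1-\delta_2}\approx0.1632,\qquad x=\frac{0.7+\sqrt{1.69-4y_1}}2\approx0.8593,$$
$$y_2=(\beta_2+y_1)\Big(\frac x{\beta_1+x}-\delta_1\Big)\approx0.1687 .$$

Evaluating the derivatives there gives

$$J=\begin{pmatrix}-\alpha/\varepsilon&-j_{12}/\varepsilon&0\\ j_{21}&a&-\delta_2\\0&j_{32}&0\end{pmatrix},$$

with $\alpha\approx0.755$, $j_{12}\approx0.741$, $j_{21}\approx0.0364$, $a\approx0.398$ and $j_{32}\approx0.0731$. In particular, $f_x=-\alpha<0$. The eigenvalues $\mu$ solve

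$$(\varepsilon\mu+\alpha)(\mu^2-a\mu+\delta_2j_{32})+j_{12}j_{21}\mu=0 . \tag{17}$$

Setting $\varepsilon=0$ gives the eigenvalues of $J_{red}$.

For $0<\varepsilon\le1$, the leading and constant coefficients of (17) are positive. The coefficient of $\mu$ is $\varepsilon\delta_2j_{32}-\alpha a+j_{12}j_{21}$, which is negative. Hence there is no root on the imaginary axis, and some root has positive real part.

For $0\le\varepsilon\le1$, a root with $\operatorname{Re}\mu\ge0$ has $|\varepsilon\mu+\alpha|\ge\alpha$. Then (17) gives $|\mu|^2\le0.44|\mu|+0.05$, so $0<|\mu|<1$. The exponential is injective on the unit disc, with nonzero derivative. Therefore $1$ is not an eigenvalue of $e^J$, and its eigenvectors for eigenvalues of modulus at least $1$ are eigenvectors of $J$. The same holds for $J_{red}$.

Both $J$ and $J_{red}$ are tridiagonal with nonzero entries next to the diagonal. No left or right eigenvector of such a matrix has last entry zero. Regularity therefore holds with $H=S^{\mathsf T}=(0,0,1)$.

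By Lemma 3, Results 1–4 apply to this model and its small perturbations for all $0<\varepsilon\le1$. This includes the value $\varepsilon=0.01$ used in [1]. One controller serves the whole range. It counts only the top predator, stocks or harvests only the top predator, and makes $L+n=17$ visits per round.

## 6. Conclusions

A fixed census period is not needed to hold an unknown singularly perturbed system at an unstable equilibrium. The optimal number of visits has order $\ln t+t/\ln(1/\sigma)$. The first term is forced by ignorance of the equations, and the second by census errors. In the long run, the best mean census period has order $\ln(1/\sigma)$ and can be attained uniformly in $\varepsilon$.

The results are local, and the wait for the trajectory to approach the equilibrium is not counted. The constants are conservative, and no simulation is reported. The exact coefficient of $\ln t$ remains open.
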